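\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\uH}{\on{H}}
\newcommand{\RG}{\on{R\Gamma}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\uHom}{\underline{\on{Hom}}}
\newcommand{\Bl}{\on{Bl}}
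\newcommand{\Sw}{\on{Sw}}
\newcommand{\cl}{\on{cl}}
\newcommand{\lk}{\on{lk}}
\newcommand{\xto}{\xrightarrow}

\title{Linking classes and the unipotent Deligne--Milnor formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, within \'etale cohomology, of the theorems of
Beraldo--Pippi on the Deligne--Milnor formula and the generalized Bloch
conductor formula for unipotent monodromy. Each side of the formula is the
trace of a degree-one operator on vanishing cohomology. We compare the two
operators by a computation on the affine line.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the relation between differential forms and
vanishing cycles on a regular scheme over a trait. Beraldo and Pippi
\cite{bp22} established this relation for unipotent monodromy by means of
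non-commutative geometry. We prove their three main theorems with one
argument, which uses the six operations, absolute purity and classical
intersection theory.

\subsection{The Deligne--Milnor conjecture}

\sssec{}
Let $S=\on{Spec}A$ be a strictly henselian trait of arbitrary
characteristics, with closed point $s$, generic point $\eta$, uniformizer
$\pi$ and inertia group $I$. The residue field $k$ is perfect, hence
algebraically closed. This is the standing convention for the formulas
below, and in particular that of \cite{ks04}, on which \cite{bp22} relies.
Fix a prime $\ell$ invertible in $k$.

\sssec{}
Let $U$ be a regular flat $S$-scheme of finite type and relative dimension
$n$, smooth away from a closed point $x\in U_s$. Let $\mu$ be the length of
$\underline{\Ext}^1(\Omega^1_{U/S},\cO_U)_x$, and let $\Phi_x$ be the complex
of $\ell$-adic vanishing cycles at $x$. Deligne \cite[XVI]{sga7} conjectured
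that
\begin{equation}\label{eq:DM}
\mu=(-1)^n\bigl(\chi(\Phi_x)+\Sw(\Phi_x)\bigr),
\end{equation}
where the dimension $\chi$ and the Swan conductor $\Sw$ of a complex are
alternating sums.

\begin{mainthm}[{\cite{bp22}}]\label{thm:A}
If $I$ acts unipotently on $\Phi_x$, then \eqref{eq:DM} holds.
\end{mainthm}

\subsection{The conductor formula of Bloch}

\sssec{}\label{setting}
Now let $p:X\to S$ be flat, separated and of finite type, of relative
dimension $n$. Suppose that $X$ is regular, that $X_\eta$ is smooth, and that
the locus $Z\subseteq X_s$ where $p$ is not smooth is proper. Bloch's
localized Chern class \cite[\S1]{bl87} defines
\[
\beta=(-1)^{n+1}c_{n+1,Z}^X(\Omega^1_{X/S})\cap[X]\in\on{CH}_0(Z),
\qquad \Bl(X/S)=\deg\beta .
\]
Let $\Phi=\RG(X_s,\Phi_{X/S})$ be the cohomology of the complex of vanishing
cycles. The generalized conductor formula \cite{bl87,or03} is
\begin{equation}\label{eq:Bloch}
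\Bl(X/S)=-\chi(\Phi)-\Sw(\Phi).
\end{equation}

\begin{mainthm}\label{thm:B}
If $I$ acts unipotently on the cohomology groups of $\Phi$, then
\eqref{eq:Bloch} holds.
\end{mainthm}

The hypothesis is satisfied when $I$ acts unipotently on $\Phi_{X/S}$. So
Theorem~\ref{thm:B} contains the other two main theorems of \cite{bp22},
which assume in addition that $X$ is a hypersurface in a smooth $S$-scheme,
or that $S$ has pure characteristic.

\sssec{}
Earlier work on \eqref{eq:DM} and \eqref{eq:Bloch} includes the following.
\begin{itemize}
\item Deligne \cite[XVI]{sga7} proved \eqref{eq:DM} in pure characteristic,
for $n=0$, and for ordinary quadratic points. Orgogozo \cite{or03} showed
that \eqref{eq:DM} follows from \eqref{eq:Bloch} for proper $X$.
\item For proper $X$, Bloch \cite{bl87} treated curves, and Kato--Saito
\cite{ks04} treated reduced special fibers with normal crossings.
\item Over a field there are sheaf-theoretic proofs, based on characteristic
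cycles \cite{sa21}, non-acyclicity classes \cite{yz25} and microlocalization
\cite{sxy26}.
\item To\"en--Vezzosi \cite{tv22}, building on \cite{brtv18}, proved a
categorical version of the unipotent case. Starting from it, Beraldo--Pippi
obtained the results of \cite{bp22}, then \eqref{eq:DM} in general
\cite{bp24}, and finally \eqref{eq:Bloch} in general \cite{bp25}.
\end{itemize}
Thus the statement of Theorem~\ref{thm:B} is known, and our contribution is
the proof. The earlier proofs that we know of in mixed characteristic go
through dg-categories of singularities, their K\"unneth formula and
$\ell$-adic realization, and the Kato--Saito product. We use none of these,
and no previously known case of either formula. We do not treat
non-unipotent monodromy, nor the variant with an endomorphism that is also
discussed in \cite{bp22}.

\subsection{Two operators on vanishing cohomology}

\sssec{}
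The Kummer class $(\pi)\in\uH^1(I,\mathbb Q_\ell)$ defines a degree-one
operator on $\Phi$, whose trace is $\chi(\Phi)$. An equation $f$ for $X$ in a
smooth $S$-scheme $P$ defines a second operator $\eps$. One lifts a class to
the complement $P\smallsetminus X$, restricts it to a punctured neighborhood
of $X$, and takes its constant term with respect to the Kummer class $(f)$.

The trace of $\eps$ is $\Bl(X/S)$, whatever the monodromy. For unipotent
monodromy we show that $\eps=-(\pi)$, up to a term of trace zero. To see
this, we adjoin the function $w=f/\pi$ to $P$ and push forward to the
$w$-line. The resulting sheaves have cohomology in a single degree, so a
Kummer class must act on them by zero.

\sssec{}
Several ideas are borrowed. Computing the self-intersection of the diagonal
from an equation of $X$, and comparing it with a trace, is the plan of
\cite{tv22,bp22}. Our Proposition~\ref{prop:eps} plays the role of the
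comparison between integration and evaluation in \cite{bp22}. Over
$\mathbb C$, Buchweitz--van Straten \cite{bvs12} identified stable Tor
pairings with linking numbers, as conjectured by Steenbrink. Cones like our
$E(G,K)$ are used to localize characteristic classes in \cite{as07,yz25}.
Dilatations are a basic tool of Abbes--Saito's ramification theory, and
Lemma~\ref{lem:Sigma} is a geometric form of \cite[Lemma 5.1.3]{ks04}.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes conventions and writes $\chi(\Phi)$ as
the trace of $(\pi)$.
\item Section~\ref{sec:int} constructs $\eps$ and identifies its trace with
Bloch's class.
\item Section~\ref{sec:unip} computes $\eps$ for unipotent coefficients and
deduces both theorems.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and standard results}

\sssec{}
Completing $A$ changes neither side of \eqref{eq:Bloch}; for vanishing cycles
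see \cite[Finitude, 3.7]{sga4h}. So we take $A$ complete, and non-regular
loci are then closed. Schemes are separated and of finite type over $S$. We
may assume $Z\neq\emptyset$.

Put $\La=\mathbb Q_\ell$ and trivialize Tate twists. Complexes are bounded
and constructible, and all functors are derived. The letter $j$ always
denotes the inclusion of the generic fiber, and $\varphi$ is the functor of
vanishing cycles. Thus $\Phi_{X/S}=\varphi(\La_X)$. For a complex $G$ on $S$
we write $G^\vee=\uHom(G,\La)$, and $G_T$, or just $G$, for its pullback to a
scheme $T$.

\sssec{}
We write $K/K'$ for the cone of a map $K'\to K$. Cones are taken
functorially, for instance in the derived $\infty$-category of \cite{bs15}.
If $K'\to K$ is an isomorphism outside a closed subset $Y\subseteq T$, there
is a natural boundary map
\[
\partial:\uH^i(T,K/K')=\uH^i_Y(T,K/K')\longrightarrow\uH^{i+1}_Y(T,K').
\]
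For $K=v_*v^*K'$, with $v$ the inclusion of $T\smallsetminus Y$, this is the
boundary of the localization sequence. We fix the sign of all these maps at
once so that the Kummer class $(h)$ of an equation $h$ has boundary the class
of the divisor $\{h=0\}$.

\sssec{}\label{purity}
Besides base change, duality and Artin vanishing, we use Gabber's
\emph{absolute purity} \cite{ri14}. For a closed immersion $i:\Gamma\to Q$ of
regular schemes of codimension $d$, the class $\cl(\Gamma)$ is an isomorphism
$\La\simeq i^!\La[2d]$. It is compatible with transversal pullback, and it
restricts on $\Gamma$ to the top Chern class of the normal bundle. If
$g:T\to S$ is flat of relative dimension $d$ and $T$ is regular, then
$g^!\La\simeq\La[2d]$.

We also use that cycle classes are compatible with flat and Gysin pullbacks
and with proper pushforward (see \cite{ri14,djk21}). In particular the trace
map
\[
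\textstyle\int:\uH_Z^{2n+2}(X,\La)=\uH^2_Z(X,p^!\La)\longrightarrow
\uH^2_s(S,\La)=\La
\]
sends $\cl(\beta)$ to $\Bl(X/S)$.

\sssec{}\label{chern}
Localized Chern classes commute with flat pullback. Suppose that a sheaf has
a resolution $\sigma:\cO\to\mathcal E$, with $\mathcal E$ locally free of
rank $n+1$. Its localized class $c_{n+1}$ is then the localized top Chern
class of the section $\sigma$ \cite[\S14.1]{fu98}, because for this complex
the graph construction is the deformation to the normal cone of
$\{\sigma=0\}$. Its cycle class is therefore $\sigma^*\cl(0)$, the pullback
of the class of the zero section of $\mathcal E$.

\sssec{}\label{R}
For a function $h$ on $T$, let $\iota$ denote the inclusion of the open set
$\{h\neq0\}$. Let $R=\iota_*\La$ on $\bbA^1_S$, formed with the coordinate
function, and put $R_h=h^*R$. Then
\[
R_h|_{\{h=0\}}=\La\oplus\La e,
\]
where $e$ has degree one and is the Kummer class of the coordinate. By
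purity, $R_h\to\iota_*\La$ is an isomorphism wherever $\{h=0\}$ is a regular
Cartier divisor. If $T=T_0\times\bbA^1$, $h$ is the coordinate, and $K$ is
pulled back from $T_0$, then $K\otimes R_h\simeq\iota_*\iota^*K$.

\subsection{Maps between vanishing cycles}

\sssec{}
For a complex $G$ on $S$ and a complex $K$ on $T$, define
\[
E(G,K)=\uHom(G_T,K)\big/\bigl(G^\vee_T\otimes K\bigr).
\]
This is supported on $T_s$, contravariant in $G$, covariant in $K$, and exact
in both. It commutes with proper pushforward, and there are pullback maps
$g^*E(G,K)\to E(G,g^*K)$. A morphism $c:G_T\to K$ has a class
$[c]\in\uH^0(T,E(G,K))$.

\sssec{}
Let $G=j_!W$, and put $F=G^\vee=j_*W^\vee$. Then
$\uHom(G_T,K)=j_*j^*(F\otimes K)$. Hence $\partial$ is an isomorphism
\begin{equation}\label{eq:support}
\uH^i(T,E(G,K))\simeq\uH^{i+1}_{T_s}(T,F\otimes K),
\end{equation}
and the definition of vanishing cycles gives
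$E(G,K)=\RG(I,W^\vee\otimes\varphi K)$.

A general $G$ sits in a triangle $(G_s)_S\to G\to j_!\varphi G$, and $E(-,K)$
kills constant complexes. Therefore
\begin{equation}\label{eq:E}
E(G,K)=\on{RHom}_I(\varphi G,\varphi K)
\end{equation}
for all $G$, naturally in $G$ and $K$. In particular, $E(G,\La_T)$ is
supported on the locus where $T/S$ is not smooth. When $T=S$, the class $[c]$
is $\varphi(c)$. This is clear for extensions by zero, and follows in general
by naturality.

\subsection{The Euler characteristic as a trace}

\sssec{}
Let $X$ be as in \ref{setting} and let $M=p_!\La$. Adjunction gives
\[
b:M_X\to p^*p_*\La\to\La,
\qquad
a:M^\vee_X=p^*p_*p^!\La\to p^!\La=\La[2n].
\]
Define
\[
\tau:\uH^i(X,E(M,\La))\xto{\ \partial\ }\uH_Z^{i+1}(X,M^\vee)
\xto{\ a\ }\uH_Z^{2n+i+1}(X,\La).
\]
By \eqref{eq:E} we have $\uH^i(X,E(j_!\Phi,\La))=\Ext_I^i(\Phi,\Phi)$. We
write $1_\Phi$ for the identity in this algebra.

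\begin{prop}\label{prop:trace}
There is a morphism $m:M\to j_!\Phi$ such that
\[
m^*1_\Phi=[b]\qquad\text{and}\qquad
\textstyle\int\tau\bigl(m^*((\pi)1_\Phi)\bigr)=\chi(\Phi).
\]
\end{prop}

\begin{proof}
Choose a compactification $\bar X$ of $X/S$, and let $N$ be the extension of
$\La_X$ by zero. The complex $\varphi N$ is supported on the disjoint closed
sets $Z$ and $(\bar X\smallsetminus X)_s$. Thus $\Phi$ is a direct summand of
$\varphi M=\RG(\bar X_s,\varphi N)$. Likewise, $\uH^*(X,E(G,\La))$ is the
corresponding summand of
\[
\uH^*(\bar X,E(G,N))=\uH^*(S,E(G,M))=\Ext^*_I(\varphi G,\varphi M).
\]
Let $m$ be the composite $M\to j_!\varphi M\to j_!\Phi$. The map $b$ is the
restriction to $X$ of the counit $M_{\bar X}\to N$, which is adjoint to the
identity of $M$. So $[b]$ is the projection $\varphi M\to\Phi$, that is,
$m^*1_\Phi$.

For the second formula, note that $p_!a$ followed by $p_!p^!\La\to\La$ is the
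evaluation $M^\vee\otimes M\to\La$. Hence $\int\tau$ is the restriction, to
our summand, of
\[
\uH^1(S,E(M,M))\xto{\ \partial\ }\uH^2_s(S,M^\vee\otimes M)
\xto{\ \on{ev}\ }\uH^2_s(S,\La).
\]
Put $G=j_!\Phi$. The two pairings $G^\vee\otimes M\to\La$ induced by $m$
agree, so $\on{ev}\partial(m^*y)=\on{ev}\partial(m_*y)$ for
$y\in\uH^1(S,E(G,M))$. For $y=(\pi)1_\Phi$, the class $m_*y$ is $(\pi)1_\Phi$
in $\uH^1(S,E(G,G))=\uH^1(\eta,\Phi^\vee\otimes\Phi)$. Evaluation on
$G^\vee\otimes G=j_!(\Phi^\vee\otimes\Phi)$ is the trace. We obtain
$\chi(\Phi)\,\partial(\pi)=\chi(\Phi)\cl(s)$.
\end{proof}

\section{Cohomological intersection theory on arithmetic schemes}
\label{sec:int}

In this section we express $\cl(\beta)$ through the map $\tau$. No assumption
on the monodromy is made.

\subsection{Passing to a hypersurface}

\sssec{}\label{dilatation}
Suppose that $X$ is the zero scheme of a section $f$ of a line bundle $L$ on
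a smooth $S$-scheme $P$. In this paragraph and the next lemma, $Z$ need not
be proper. Let $D$ be the subscheme $\{\pi w=f\}$ of the total space of $L$,
where $w$ is the tautological section. It is flat over $S$, with $D_\eta=P_\eta$ and
$D_s=L|_{X_s}$. So it is smooth over $S$ outside $L|_Z$.

Let $\bar D=\{\pi w_1=fw_0\}$ be the associated subscheme of the projective
completion of $L$. The complement of $D$ in $\bar D$ is the Cartier divisor
$D_\infty=\{w_0=0\}\simeq P_s$. Since this divisor is regular, $\bar D$ is
regular along it.

\begin{lem}\label{lem:Sigma}
The non-regular locus $\Sigma$ of $D$ misses the zero section of $L$, and
$\Sigma\to Z$ is a finite universal homeomorphism.
\end{lem}

\begin{proof}
Trivialize $L$ near a point $z\in Z$. Since $k$ is perfect, $X_s$ is not
regular at $z$. So $f\equiv u\pi \bmod\fm_z^2$ for some $u\in\cO_{P,z}$, and
$u$ is a unit because $X$ is regular. At a point $y$ of $P\times\bbA^1$ over
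$z$ we have $\pi w-f\equiv\pi(w-u)\bmod\fm_y^2$ and $\pi\notin\fm_y^2$. Thus
$y\in\Sigma$ if and only if $w=u$ at $y$. So $\Sigma$ has exactly one point
over $z$, with the same residue field, and $w\neq0$ there. Finally, $\Sigma$
is closed in $\bar D$, hence proper over $Z$.
\end{proof}

\begin{lem}\label{lem:hyp}
For $X$ as in \ref{setting}, there is a smooth morphism $\nu:X'\to X$ with
the following properties, where $Z'=\nu^{-1}(Z)$.
\begin{enumerate}
\item $X'$ is the divisor of a function $f$ on a smooth $S$-scheme $P$.
\item The map $\nu^*:\uH^*_Z(X,\La)\to\uH^*_{Z'}(X',\La)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Give $Z$ its reduced structure. By smooth base change, (2) holds if pullback
along $Z'\to Z$ is injective on cohomology with arbitrary coefficients. We
make three smooth replacements of $X$, each with this property.

First, a regular separated noetherian scheme has an ample family of line
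bundles. By the Jouanolou--Thomason lemma \cite[Proposition 4.4]{we89}, it
carries a torsor under a vector bundle with affine total space. So we may
assume that $X=\{h_1=\dots=h_c=0\}\subseteq\bbA^N_S$, of relative dimension
$d$, say.

Second, $X_s$ has embedding dimension $d+1$ at each closed point of $Z$. So
the Jacobian map $\cO^c\to\cO^N$ has constant rank $r=N-d-1$ on $Z$. Let
$\on{Gr}$ be the Grassmannian of $r$-planes $\Pi\subseteq\cO^c$. Let
$P\subseteq\bbA^N\times\on{Gr}$ be the locally closed subscheme of pairs
$(y,\Pi)$ such that the linear combinations of the $h_i$ belonging to $\Pi$
vanish at $y$, and the Jacobian map at $y$ is injective on $\Pi$. Then $P$ is
smooth over $\on{Gr}$, of relative dimension $d+1$. The scheme
$P\cap(X\times\on{Gr})$ is open in $X\times\on{Gr}$ and is a Cartier divisor
in $P$. Over $Z$ it parametrizes the complements of the kernel of the
Jacobian map, which form a torsor under a vector bundle. So we may assume
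that $X$ is a Cartier divisor in $P$.

Third, replace $P$ by the complement of the zero section in $L=\cO(X)$, over
which $L$ is trivial. By Lemma~\ref{lem:Sigma}, the preimage of $Z$ contains
a closed subset $\Sigma$ with the same \'etale site as $Z$. Restriction to
$\Sigma$ is left inverse to pullback.
\end{proof}

We fix $\nu$, $P$ and $f$ for the rest of the paper. We define $\tau$ on $X'$
by means of $\nu^*a$, so that $\tau\nu^*=\nu^*\tau$.

\subsection{The linking class}

\sssec{}
Let $\Gamma\subseteq Q$ be a closed immersion of regular schemes, of
codimension $d\geq1$, with normal bundle $\cN$. Let $h$ be a function on $Q$
vanishing on $\Gamma$. Put $Y=\{h=0\}$, and let $Y_0$ be the closed set of
points $y$ with $h\in\fm_y^2$. Then $Y_0\cap\Gamma$ is the zero locus $Z_h$
of the section $dh$ of $\cN^\vee$.

Outside $Y_0$ we have $R_h=\iota_*\La$, which has no local cohomology along
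$Y$. Hence $\uH^*_{Y_0}(Q,R_h)=\uH^*_Y(Q,R_h)$. We define $\lk(h)$ to be the
image of $\cl(\Gamma)$ under
\[
\uH^{2d}_Y(Q,\La)\to\uH^{2d}_Y(Q,R_h)=\uH^{2d}_{Y_0}(Q,R_h)
\to\uH^{2d}_{Z_h}(\Gamma,\La\oplus\La e).
\]
This class is compatible with pullback along maps of regular schemes that are
transversal to $\Gamma$.

\begin{lem}\label{lem:lk}
We have $\lk(h)=(-1)^d(dh)^*\cl(0)$. In particular, the coefficient of $e$ in
$\lk(h)$ is zero.
\end{lem}

\begin{proof}
Consider the deformation of $Q$ to the normal bundle of $\Gamma$, with
parameter $t$. It is regular and contains $\Gamma\times\bbA^1$. The function
$h/t$ on it vanishes along $\Gamma\times\bbA^1$, with differential $dh$. Its
linking class has support in $Z_h\times\bbA^1$, so by homotopy invariance its
restrictions to $t=1$ and $t=0$ agree. We may therefore assume that $Q=\cN$
and that $h$ is linear.

This situation is pulled back, along $dh:\Gamma\to\cN^\vee$, from the
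tautological linear form on $\cN\times_\Gamma\cN^\vee\to\cN^\vee$. For that
form, the support of the linking class is the zero section of $\cN^\vee$. By
purity the class is $\lambda\cl(0)$, with no $e$-component, for some
$\lambda\in\uH^0(\Gamma,\La)$. Restricting to a point of $\Gamma$, where
$\cN$ is trivial, we see that $\lambda$ depends only on $d$ and the residue
field of the point. Over that field, take $\Gamma=\bbP^d$,
$\cN=\cO(1)^{\oplus d}$ and $h=0$. We get
$c_d(\cN)=\lambda\,c_d(\cN^\vee)$, so $\lambda=(-1)^d$.
\end{proof}

\sssec{}
We apply this to $Q=X\times_SP$, which is regular because it is smooth over
$X$. Let $q:Q\to P$ be the projection, and take $h=f\circ q$, so that
$Y=X\times_SX'$. Let $\Gamma\simeq X'$ be the graph of $\nu$. It has
codimension $n+1$ in $Q$, and its conormal sequence is
\[
0\to\cO_{X'}\xto{\ dh\ }\cN^\vee\to\nu^*\Omega^1_{X/S}\to0 .
\]
The first map is injective because it is so on the generic fiber. Thus
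$Z_h=Z'$, and Lemma~\ref{lem:lk} and \ref{chern} give
\begin{equation}\label{eq:lk}
\lk(h)=\nu^*\cl(\beta).
\end{equation}

\subsection{The operator attached to an equation}

\sssec{}
On $P$ we have $R_f/\La=\La_{X'}[-1]$, with $e$ mapping to $1$. Since $P$ is
smooth, $E(G,\La_P)=0$ for every $G$. We get an isomorphism
\[
\uH^1(P,E(G,R_f))\simeq\uH^0(X',E(G,\La)).
\]
For $y$ in the right-hand group, let $\tilde y$ be its preimage. We define
$\eps(y)\in\uH^1(X',E(G,\La))$ by
\[
\tilde y|_{X'}=\eps(y)+ye\ \in\ \uH^1(X',E(G,\La\oplus\La e)).
\]
The operator $\eps$ is natural in $G$.

\begin{prop}\label{prop:Bloch}
For $G=M$ and $y=\nu^*[b]$, we have $\tau(\eps(y))=\nu^*\cl(\beta)$ and
$\tau(y)=0$.
\end{prop}

\begin{proof}
The morphism $M_P\to\La_{X'}=(R_f/\La)[1]$ given by $\nu^*b$ is a degree-one
class of the complex $\uHom(M_P,R_f)/M_P^\vee$. Its image in $E(M,R_f)$ is
$\tilde y$. Its boundary is the class $c\in\uH^2_{X'}(P,M^\vee)$ of the
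composite
\[
M_{X'}\xto{\ \nu^*b\ }\La_{X'}\xto{\ \cl(X')\ }\La_P[2].
\]
Hence $\partial\tilde y\in\uH^2_{Z'}(P,M^\vee\otimes R_f)$ and $c$ have the
same image in $\uH^2_{X'}(P,M^\vee\otimes R_f)$.

We claim that $a(q^*c)=\cl(\Gamma)$ in $\uH^{2n+2}_Y(Q,\La)$. By base change,
$M_{X'}=q_!\La_Y$, and $c\mapsto a(q^*c)$ is the adjunction
\[
\Hom(q_!\La_Y,\La_P[2])=\Hom(\La_Y,q^!\La[2]).
\]
The map $\nu^*b:q_!\La_Y\to\La_{X'}$ is restriction to the section $\Gamma$.
So $a(q^*c)$ comes from the class in
$\uH^{2n+2}_\Gamma(Q,\La)=\uH^0(\Gamma,\La)$ whose trace along $q$ is
$\cl(X')$. That this class is $\cl(\Gamma)$ can be checked over $\eta$. There
all schemes are smooth, and the claim is the compatibility of cycle classes
with the trace.

It follows that $a(q^*\partial\tilde y)\in\uH^{2n+2}_{q^{-1}Z'}(Q,R_h)$ lifts
the image of $\cl(\Gamma)$ in $\uH^{2n+2}_Y(Q,R_h)$. Since
$Y_0\subseteq q^{-1}Z'\subseteq Y$, this lift is unique, and its restriction
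to $\Gamma$ is $\lk(h)$. On the other hand, $q|_\Gamma$ is the inclusion of
$X'$ in $P$, so the same restriction is $\tau(\eps(y))+\tau(y)e$. Now apply
\eqref{eq:lk}.
\end{proof}

\section{Unipotent monodromy}\label{sec:unip}

Let $W$ be a complex on $\eta$ whose cohomology is unipotent, so that $W$ is
an iterated extension of shifts of $\La$. Put $G=j_!W$ and
$F=G^\vee=j_*W^\vee$. By purity, $j_*\La/\La=\La_s[-1]$. So $F$ is an
iterated extension of shifts of $\La_S$ and $\La_s$.

\subsection{A computation on the affine line}

\sssec{}
Consider $D=\{\pi w=f\}\subseteq P\times\bbA^1$ as in \ref{dilatation}, with
its projection $\rho:D\to P$. The divisor $\{w=0\}\subseteq D$ is $X'$. The
complex
\[
B=E(G,\La_D)
\]
is supported on $Z'\times\bbA^1$. By Lemma~\ref{lem:Sigma}, we may identify
the \'etale sites of $Z'$ and $\Sigma$, and those of $Z'\times\bbA^1$ and
$\Sigma\times\bbA^1$. The unit $u=w|_\Sigma$ then defines a class
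$(u)\in\uH^1(Z',\La)$. We use $t=w/u$ as a coordinate on
$\Sigma\times\bbA^1$. The non-regular locus of $D$ becomes $\{t=1\}$.

\begin{lem}\label{lem:B}
On $\{t\neq1\}$, the complex $B$ is an iterated extension of complexes pulled
back from $Z'$. Moreover, $\RG(D,B)=0$.
\end{lem}

\begin{proof}
Both assertions are stable under shifts and extensions, so take $W=\La$. Then
$B=j_*\La/F_D$ is the cone of
\[
\La_{D_s}[-1]=F_D/\La\longrightarrow j_*\La/\La=i_*i^!\La[1],
\]
where $i:D_s\to D$ is the inclusion. On the regular locus of $D$, purity
identifies $i^!\La$ with a shift of the dualizing complex of
$D_s=X'_s\times\bbA^1$. That complex is pulled back from $X'_s$, which proves
the first assertion.

Since $D_\eta=P_\eta$ and $P$ is smooth, $\rho_*B$ is the cone of
$\rho_*F_D\to j_*\La=F_P$. It is supported on $X'_s$. So it suffices to show
that the right inverse $F_P\to\rho_*F_D$ is an isomorphism at each geometric
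point $x$ of $X'_s$. We may replace $F$ by $\La_s$ or $\La_S$.

For $\La_s$, this holds because $D_s=X'_s\times\bbA^1$. For $\La_S$, base
change to the strict localization of $P$ at $x$. Then $\bar D$ has the
cohomology of its closed fiber $\bbP^1$. The regular divisor $D_\infty$
becomes strictly local, and its class restricts to a generator of
$\uH^2(\bbP^1,\La)$. The Gysin sequence shows that
$D=\bar D\smallsetminus D_\infty$ has the cohomology of a point.
\end{proof}

\begin{lem}\label{lem:kill}
Cup product with $(t)=(w)-(u)$ is zero on $\uH^*(Z'\times\Gm,B)$.
\end{lem}

\begin{proof}
Let $C=t_*B$, a complex on $\bbA^1_k$, and let $v$ be the inclusion of
$\bbA^1\smallsetminus\{1\}$. By Lemma~\ref{lem:B} and smooth base change,
$v^*C$ is an iterated extension of constant complexes. Since
$\RG(\bbA^1,v_!\La)=0$, the stalk of $C$ at $1$ is $\RG(\bbA^1,C)=\RG(D,B)$,
which is zero. Thus $C=v_!v^*C$.

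On an affine curve over $k$, the groups $\Ext^{\geq2}$ between lisse sheaves
vanish. So $C$ is a direct sum of shifts of sheaves $v_!\cL$ with $\cL$
lisse. The cohomology $\uH^*(\Gm,v_!\cL)$ lies in degree one only: $\uH^0$
vanishes because the stalk at $1$ is zero, and $\uH^2$ vanishes because $\Gm$
is affine. Hence the degree-one class $(t)$ acts by zero on each summand of
$\uH^*(\Gm,C)=\uH^*(Z'\times\Gm,B)$.
\end{proof}

\subsection{Comparison of the two operators}

\begin{prop}\label{prop:eps}
For every $y\in\uH^0(X',E(G,\La))$, we have $\eps(y)=-(\pi)y-(u)y$.
\end{prop}

\begin{proof}
\emph{Step 1: pullback to $D$.}
On $\bbA^1_S$, the complex $F\otimes R$ is the direct image of $W^\vee$ from
$\mathbb G_{m,\eta}$, by \ref{R}. Multiplication by $\pi$ is a map
$\sigma:\bbA^1_S\to\bbA^1_S$ preserving $\mathbb G_{m,\eta}$, so it induces
$\sigma^*(F\otimes R)\to F\otimes R$. Along the zero section, this is an
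endomorphism of $j_*(W^\vee\otimes(\La\oplus\La e))$. It is determined on the
generic point, where it is induced by $1\mapsto1$ and $e\mapsto e+(\pi)$.

As $f\circ\rho=\sigma\circ w$, we obtain a map
$\rho^*(F\otimes R_f)\to F\otimes R_w$. By \eqref{eq:support}, it induces
\[
\uH^1(P,E(G,R_f))\longrightarrow\uH^1(D,E(G,R_w)).
\]
Let $\alpha$ be the image of $\tilde y$. Since $\rho$ is the identity on $X'$,
\begin{equation}\label{eq:alpha}
\alpha|_{X'}=\bigl(\eps(y)+(\pi)y\bigr)+ye .
\end{equation}

\emph{Step 2: a relation satisfied by $\alpha$.}
On $D$ we have $R_w=\iota_*\La$, because $\{w=0\}=X'$ is a regular Cartier
divisor. We also have $F\otimes R_w=\iota_*\iota^*F$. Indeed, it suffices to
check this for $\La_S$, where it was just noted, and for $\La_s$, where it
follows from \ref{R} and $D_s=X'_s\times\bbA^1$. Consequently
$E(G,R_w)=\iota_*\iota^*B$, and
\[
\alpha\in\uH^1(Z'\times\Gm,B).
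\]
By Lemma~\ref{lem:kill}, $((w)-(u))\alpha=0$. Multiplication by $(w)$ on
$R_w=\iota_*\La$ restricts on $X'$ to multiplication by $e$. Hence
$(e-(u))\cdot\alpha|_{X'}=0$. Substitute \eqref{eq:alpha}, and use $e^2=0$
and the anticommutativity of odd classes. The coefficient of $e$ gives
$\eps(y)+(\pi)y+(u)y=0$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $W=\Phi$ and $y=\nu^*1_\Phi$. By Proposition~\ref{prop:trace},
$m^*y=\nu^*[b]$. Propositions~\ref{prop:Bloch} and \ref{prop:eps}, together
with the naturality of $\eps$, give
\[
\nu^*\cl(\beta)=\tau(m^*\eps(y))
=-\nu^*\tau\bigl(m^*((\pi)1_\Phi)\bigr)-\tau\bigl((u)\,\nu^*[b]\bigr).
\]
The map $\tau$ is induced by a morphism of complexes on $Z'$, so it commutes
with $(u)$ up to sign. The last term is therefore
$\pm(u)\,\tau(\nu^*[b])$, which is zero by Proposition~\ref{prop:Bloch}.
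By Lemma~\ref{lem:hyp}(2),
\[
\cl(\beta)=-\tau\bigl(m^*((\pi)1_\Phi)\bigr).
\]
Applying $\int$ and Proposition~\ref{prop:trace}, we find
$\Bl(X/S)=-\chi(\Phi)$. A unipotent representation of $I$ is tame, so
$\Sw(\Phi)=0$ and \eqref{eq:Bloch} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The special fiber has embedding dimension at most $n+1$ at $x$. After
shrinking, $U$ is thus the divisor of a function $f$ on an affine scheme
\'etale over $\bbA^{n+1}_S$, and $\Omega^1_{U/S}$ is resolved by
$df:\cO\to\cO^{n+1}$. So $\mu$ is the length of
$\cO_{U,x}/(\partial_0f,\dots,\partial_nf)$. This length is finite and
$\cO_{U,x}$ is regular of dimension $n+1$, so the partial derivatives form a
regular sequence. By \ref{chern}, $\Bl(U/S)=(-1)^{n+1}\mu$. Theorem~\ref{thm:B},
with $Z=\{x\}$ and $\Phi=\Phi_x$, now gives \eqref{eq:DM}.
\end{proof}

\end{document}
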